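\documentclass[oneside,a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\inj}{\mathrm{inj}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\toGH}{\xrightarrow{GH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the fibration theorem]{A short proof of the fibration theorem for manifolds with local bounded Ricci covering geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Huang proved that a manifold with Ricci curvature bounded below and non-collapsed local universal covers fibers over any sufficiently close manifold of bounded geometry. We give a short proof which needs neither almost splitting maps nor the canonical Reifenberg theorem. The bundle map comes from one linear elliptic equation, and its non-degeneracy from an estimate for one function at a critical point. The proof also gives a linear error bound, and Huang's stability theorem for compact group actions.
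\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By Fukaya's theorem (\cite{Fu}), a compact manifold of bounded sectional curvature which is Gromov-Hausdorff close to a manifold $N$ of bounded geometry is a fiber bundle over $N$. A Ricci curvature bound alone does not suffice for this (\cite{An}). Huang (\cite{Hu}) showed that a lower Ricci bound does suffice when the local universal covers are non-collapsed, a condition proposed by Rong. Our purpose is to give a simpler proof of Huang's theorem.

Manifolds are connected and have no boundary. For $x\in M$, let $(\widetilde{B_1(x)},\tilde x)$ be the Riemannian universal cover of $(B_1(x),x)$. The local rewinding volume is $\widetilde{\vol}(B_1(x))=\vol(B_1(\tilde x))$. A map $h:M\to N$, not necessarily continuous, is a $\delta$-GHA if it changes distances by at most $\delta$ and every point of $N$ lies within $\delta$ of a point of its image.

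\begin{theorem}\label{Main}
For $n,i_0,v>0$ there are constants $\delta(n,i_0,v)>0$ and $C=C(n,i_0)$ with the following property. Let $M$ be a compact $n$-manifold and $N$ a compact $k$-manifold, $k\le n$, with
\begin{equation}\label{Hyp}
\Ric_M\ge-(n-1),\quad \widetilde{\vol}(B_1(x))\ge v\ \ \forall\,x\in M,\quad |\sec_N|\le1,\quad \inj_N\ge i_0.
\end{equation}
If $h:M\to N$ is a $\delta$-GHA and $0<\delta\le\delta(n,i_0,v)$, then there is a smooth fiber bundle map $f:M\to N$ with $d(f(x),h(x))\le C\delta$ for all $x\in M$. In particular, $f$ is a $(2C+1)\delta$-GHA.
\end{theorem}

Since $d_{GH}(M,N)\le\delta$ provides a $3\delta$-GHA, this contains \cite[Theorem 0.3]{Hu}. The unspecified error $\Psi(\delta|n,i_0,v)$ there becomes linear in $\delta$.

\begin{remark}
The proof in \cite{Hu} glues local almost splitting maps by a center of mass, and computes the Jacobian of the result. Non-degeneracy is then deduced from the canonical Reifenberg theorem (\cite[Theorem 7.10]{CJN}), which rests on a transformation theorem for splitting maps. Huang and Huang (\cite{HH}) obtained a more general fibration theorem with the same gluing and a transformation theorem for collapsed spaces. The recent constructions of Wang (\cite{Wa}) also glue splitting maps. When the global universal cover is non-collapsed, one can use Ricci flow instead (\cite{HKRX}).

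Besides classical comparison geometry, we quote only the splitting theorem for limit spaces and Colding's volume theorems (Theorems \ref{Splitting} and \ref{Volume}). The proof in \cite{Hu} depends on these as well. We do not need a transformation theorem, the cone structure of tangent cones, or equivariant convergence. We do not recover the bi-H\"older estimates of \cite{CJN} and \cite{HH}, or Rong's description of the fibers (\cite{Ro}); neither is part of Theorem \ref{Main}.
\end{remark}

The construction can be averaged over a group.

\begin{theorem}\label{Equivariant}
In Theorem \ref{Main}, suppose that a compact Lie group $G$ acts isometrically on $M$ and $N$, and that $d(h(\gamma x),\gamma h(x))\le\delta$ for all $\gamma\in G$, $x\in M$. Then $f$ can be chosen $G$-equivariant. If $k=n$, the volume assumption can be dropped and $f$ is a diffeomorphism.
\end{theorem}

For two metrics on one manifold and $h=\id$, this is the stability theorem for compact group actions in \cite[Theorem 0.8]{Hu}.

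Let us describe the proof. We smooth $h$ at the scale $s=\sqrt\delta$, using the resolvent $(1-\delta\Delta)^{-1}$ and a center of mass, and call the result $f$. Suppose $\dd f$ is not onto at $p$. The equation defining $f$ then supplies a single function $w$ with a critical point at $p$. By the maximum principle, on $B_s(p)$ this function has bounded Laplacian and is $C\delta$-close to a coordinate function of $N$ composed with $h$. So $w$ grows linearly in some direction, at all scales between $C\delta$ and $s$. On the other hand, the local cover is almost Euclidean at all scales below $s$. This forces a function with bounded Laplacian to vanish to order $3/2$ at a critical point, because no nonzero harmonic function on $\R^n$ is bounded by $|z|^{3/2}$. The two growth rates are incompatible.

\begin{remark}
Several ideas are borrowed. The center of mass is that of Grove and Karcher (\cite{GK}). The plan of testing its non-degeneracy by a linear problem on the local cover is from \cite{Hu}. The blow-up in Lemma \ref{Critical} follows Simon's proof of Schauder estimates (\cite{Si}). The gap between linear and quadratic harmonic functions is also the mechanism behind the transformation theorems of \cite{CJN} and \cite{HH}, and related gaps underlie the three circles theorems of \cite{Di} and \cite{Xu}. Non-harmonic maps were treated by the transformation technique in \cite{HP} and \cite{WZ}. Lemma \ref{Euclidean} is a form of an observation in \cite{HKRX} (see \cite[Lemma 2.2]{Hu}), which we prove by the argument of Cheeger and Gromoll for cocompact actions (\cite{CG}).

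The simplification has two sources. Working at a supposed critical point replaces the matrices of the transformation theorem by one scalar maximum. The resolvent replaces the construction and gluing of splitting maps by one application of the maximum principle.
\end{remark}

Section 1 lists the facts we use. Section 2 proves the estimate at critical points. Section 3 constructs $f$ and proves Theorem \ref{Main}, and Section 4 proves Theorem \ref{Equivariant}. Both theorems are trivial if $N$ is a point, so we assume $k\ge1$.

\section{Preliminary}

\subsection{Limits with almost nonnegative Ricci curvature}

Let $(X_i,p_i)$ be pointed $n$-manifolds, possibly incomplete, such that
\[
\Ric_{X_i}\ge-(n-1)\epsilon_i,\quad \bar B_{R_i}(p_i)\text{ is compact},\quad \epsilon_i\to0,\quad R_i\to\infty.
\]
By the Bishop-Gromov inequality, a subsequence converges in the pointed Gromov-Hausdorff sense to a proper length space $(Y,y)$ of Hausdorff dimension at most $n$. The next two theorems are local in nature, and we use them, as is customary, for such sequences. Let $\omega_n$ be the volume of the unit ball in $\R^n$.

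\begin{theorem}[{\cite[Theorem 6.64]{CC1}}]\label{Splitting}
Any line in $Y$ is of the form $\R\times\{z\}$ for an isometric splitting $Y=\R\times Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 0.1, 0.8]{Co}, \cite[Theorems 5.9, A.1.5]{CC2}}]\label{Volume}
We have $(X_i,p_i)\toGH(\R^n,0)$ if and only if $\vol(B_r(p_i))\to\omega_nr^n$ for every $r>0$. In that case the Riemannian measures converge to Lebesgue measure. In particular, $\vol(B_r(z_i))\to\omega_nr^n$ whenever $z_i\to z\in\R^n$.
\end{theorem}

\subsection{The mean value inequality}

The following is classical, and we include the proof.

\begin{lemma}\label{Mean}
Let $\bar B_r(x)$ be a compact ball in an $n$-manifold with $\Ric\ge-(n-1)\epsilon$, $\epsilon\ge0$. Let $V$ be the volume of an $r$-ball in the model space of curvature $-\epsilon$. If $u$ is smooth, and $|u|\le L$, $|\Delta u|\le\eta$ on $B_r(x)$, then
\[
\Big|u(x)-\frac1V\int_{B_r(x)}u\Big|\le L\Big(1-\frac{\vol(B_r(x))}{V}\Big)+\eta r^2.
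\]
\end{lemma}

\begin{proof}
Let $J(t,\theta)$ be the volume density in polar coordinates at $x$, set to zero beyond the cut locus, and let $j(t)$ be the model density. Put $\varphi=L\pm u\ge0$. Since $J/j$ is nonincreasing in $t$ and starts at $1$,
\[
\varphi(t,\theta)\frac{J(t,\theta)}{j(t)}\le\varphi(x)+\int_0^t\partial_\tau\varphi(\tau,\theta)\frac{J(\tau,\theta)}{j(\tau)}\,\dd\tau .
\]
For almost every $\tau$, the divergence theorem gives
\[
\int_{S^{n-1}}\partial_\tau\varphi\,J\,\dd\theta=\int_{B_\tau(x)}\Delta\varphi\le\eta\,|S^{n-1}|\,\tau j(\tau).
\]
Integrating the first inequality in $\theta$, and then against $j(t)\,\dd t$, we get $\int_{B_r(x)}\varphi\le V(\varphi(x)+\eta r^2)$. The two choices of sign give the lemma.
\end{proof}

\subsection{Distance functions on $N$}\label{Comparison}

Put $a=\frac14\min\{1,i_0\}$, and write $d_q=d(q,\cdot)$ for $q\in N$. By Rauch comparison, $\frac12d_q^2$ is smooth on $B_{4a}(q)$ and its Hessian has eigenvalues in $[\frac12,2]$. Moreover, $\exp_q^{-1}$ is $2$-Lipschitz on $B_{2a}(q)$.

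\section{Local rewinding volume and critical points}

The next lemma takes the place of the canonical Reifenberg theorem.

\begin{lemma}\label{Critical}
There are $\delta_0,\Lambda>0$, depending only on $n,i_0,v$, with the following property. Let $M,N$ satisfy \eqref{Hyp} and admit a $\delta$-GHA $M\to N$ with $\delta\le\delta_0$, and put $s=\sqrt\delta$. If $p\in M$ and $w\in C^\infty(M)$ satisfy
\[
w(p)=0,\qquad \dd w_p=0,\qquad |w|+s^2|\Delta w|\le L\ \text{ on }\bar B_s(p),
\]
then $|w(x)|\le\Lambda L\,(d(p,x)/s)^{3/2}$ for all $x\in\bar B_s(p)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(M_i,N_i,p_i,w_i)$ with $L=1$, $\delta_i\to0$ and $\Lambda_i\to\infty$. Let $(X_i,\tilde p_i)$ be the cover $\widetilde{B_1(p_i)}$ with distances multiplied by $s_i^{-1}$. By Lemma \ref{Euclidean} below and Theorem \ref{Volume},
\begin{equation}\label{MaxVol}
\vol(B_1(\tilde p_i))\to\omega_n\quad\text{in }X_i.
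\end{equation}
Lift $w_i$ to $X_i$. Then $|w_i|+|\Delta w_i|\le1$ on $\bar B_1(\tilde p_i)$. Every point of $\bar B_{s_i}(p_i)$ has a lift at the same distance from the base point before rescaling, so
\[
A_i=\sup_{0<d(\tilde p_i,x)\le1}\frac{|w_i(x)|}{d(\tilde p_i,x)^{3/2}}\to\infty .
\]
The smooth function $w_i$ vanishes to second order at $\tilde p_i$. Hence the supremum is attained at a point $x_i$ with $r_i=d(\tilde p_i,x_i)>0$. As $A_ir_i^{3/2}=|w_i(x_i)|\le1$, we have $r_i\to0$.

Now multiply distances by $r_i^{-1}$ and put $u_i=w_i/w_i(x_i)$. In the new metric, $d(\tilde p_i,x_i)=1$, and on $B_{1/r_i}(\tilde p_i)$,
\begin{equation}\label{Blowup}
u_i(x_i)=1,\qquad |u_i|\le d(\tilde p_i,\cdot)^{3/2},\qquad |\Delta u_i|\le r_i^{1/2}/A_i\to0 .
\end{equation}
By \eqref{MaxVol} and Bishop-Gromov, $\vol(B_r(\tilde p_i))\to\omega_nr^n$ in the new metric for every $r>0$. So the rescaled spaces converge to $\R^n$, with their measures, by Theorem \ref{Volume}. Lemma \ref{Mean} then gives, for each $r>0$ and each convergent sequence $z_i\to z$,
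\begin{equation}\label{MVP}
u_i(z_i)-\frac1{\omega_nr^n}\int_{B_r(z_i)}u_i\to0 .
\end{equation}

If $z_i\to z$, $z_i'\to z'$ and $|z-z'|\le\frac12$, the volume of the symmetric difference of $B_1(z_i)$ and $B_1(z_i')$ is at most $C(n)|z-z'|+o(1)$. Thus \eqref{MVP} with $r=1$ shows that the $u_i$ are asymptotically equicontinuous on bounded sets. By the Arzel\`a-Ascoli argument, a subsequence converges locally uniformly to a continuous function $u$ on $\R^n$. By \eqref{MVP}, $u$ has the mean value property, so it is harmonic.

By \eqref{Blowup}, $|u(z)|\le|z|^{3/2}$ on $\R^n$. At infinity this bound forces $u$ to be affine, and at the origin it then forces $u=0$. But $u=1$ at any limit point of the $x_i$, a contradiction.
\end{proof}

It remains to identify the limit of the covers.

\begin{lemma}\label{Euclidean}
Let $M_i,N_i$ satisfy \eqref{Hyp} and admit $\delta_i$-GHAs $M_i\to N_i$ with $\delta_i\to0$. Let $p_i\in M_i$, $s_i=\sqrt{\delta_i}$ and $X_i=s_i^{-1}\widetilde{B_1(p_i)}$. Then $(X_i,\tilde p_i)\toGH(\R^n,0)$.
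\end{lemma}

\begin{proof}
Closed balls of radius less than $s_i^{-1}$ about $\tilde p_i$ are compact, so Section 1.1 applies. It suffices to treat a subsequence along which $k$ is constant and $(X_i,\tilde p_i)\toGH(Y,y)$. Since $s_i\to0$ and $\delta_i/s_i\to0$, we have $(s_i^{-1}M_i,p_i)\toGH(\R^k,0)$. We may assume that the covering maps $\pi_i$ converge to a $1$-Lipschitz map $\pi:Y\to\R^k$.

We first show that $Y$ is homogeneous. Given $z\in Y$, take a line $c$ in $\R^k$ through $\pi(z)$ and $0$, and points $z_i\to z$. Approximate the two halves of $c$ by segments issuing from $\pi_i(z_i)$, and lift these segments to $z_i$. In the limit we get a $1$-Lipschitz curve $\tilde c$ through $z$ with $\pi\circ\tilde c=c$. It is a line, because $\pi$ is $1$-Lipschitz. By Theorem \ref{Splitting}, a translation along $\tilde c$ moves $z$ to a point $z'\in\pi^{-1}(0)$. Lifting short segments that end at $p_i$, we find $\tilde p_i'\in\pi_i^{-1}(p_i)$ with $\tilde p_i'\to z'$. A deck transformation identifies $(X_i,\tilde p_i')$ with $(X_i,\tilde p_i)$, so their limits $(Y,z')$ and $(Y,y)$ are isometric. Hence some isometry of $Y$ takes $z$ to $y$.

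Write $Y=\R^m\times K$ with $m$ maximal. By Theorem \ref{Splitting}, $K$ contains no line. So every line of $Y$ lies in a slice $\R^m\times\{z\}$, isometries of $Y$ permute the slices, and $K$ is homogeneous. If $K$ were noncompact, moving the midpoints of longer and longer segments to a fixed point would produce a line in $K$. Thus $K$ is compact.

By \eqref{Hyp} and Bishop-Gromov, $\vol(B_R(\tilde p_i))\ge c(n,v)R^n$ for $R\le s_i^{-1}$, while balls of radius $2$ have volume at most $C(n)$. So for $R\ge1$, at least $c'(n,v)R^n$ unit balls are needed to cover $B_R(y)$. As $K$ is compact, $O(R^m)$ unit balls suffice, and therefore $m\ge n$. Since $\dim Y\le n$, it follows that $m=n$ and that $K$ contains no segment. Hence $Y=\R^n$.
\end{proof}

\section{Smoothing a Gromov-Hausdorff approximation to a bundle map}

Let $M,N,h$ be as in Theorem \ref{Main}. In this section $C$ denotes positive constants depending only on $n$ and $i_0$, and $\delta$ is small in terms of $n,i_0,v$.

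Cover $M$ by finitely many balls $B_\delta(x_j)$, with a subordinate smooth partition of unity $\chi_j$. Let $\phi_j\in C^\infty(M)$ be the unique solution of $\phi_j-\delta\Delta\phi_j=\chi_j$. By the maximum principle, $\phi_j\ge0$ and $\sum_j\phi_j=1$. For a continuous function $F$ on $N$, put
\[
TF=\sum_jF(h(x_j))\,\chi_j,\qquad SF=\sum_jF(h(x_j))\,\phi_j .
\]
Then $S$ is linear, preserves inequalities and fixes constants. Moreover,
\begin{gather}
SF-\delta\Delta SF=TF,\label{Resolvent}\\
TF(x)\text{ is an average of values of }F\text{ on }\bar B_{3\delta}(h(x)).\label{Average}
\end{gather}

Let $a$ be as in Section \ref{Comparison}. Fix a smooth function $\sigma$, depending only on $a$, which equals $r^2/2$ on $[0,2a]$ and is constant on $[3a,\infty)$. Then $\rho(y,z)=\sigma(d(y,z))$ is smooth on $N\times N$, and $|\nabla_y\rho|+|\Hess_y\rho|\le C$. Define a smooth function on $M\times N$ by
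\[
E(x,y)=S(\rho(y,\cdot))(x)=\sum_j\phi_j(x)\,\rho(y,h(x_j)).
\]

\begin{lemma}\label{Bundle}
\quad

(\ref{Bundle}.1) For each $x\in M$, the function $E(x,\cdot)$ has exactly one critical point $f(x)$ in $B_a(h(x))$. The map $f$ is smooth, and $d(f(x),h(x))\le C\delta$.

(\ref{Bundle}.2) The differential $\dd f_p$ is surjective for every $p\in M$.
\end{lemma}

A submersion between compact connected manifolds is onto, and is a smooth fiber bundle by Ehresmann's theorem. So Lemma \ref{Bundle} proves Theorem \ref{Main}.

We shall test $S$ on two kinds of functions. For $y\in N$ and a unit vector $\xi\in T_yN$, let
\[
\psi_y=\log\cosh d_y,\qquad F_{y,\xi}(z)=-\langle\nabla_y\rho(y,z),\xi\rangle .
\]
Then $|F_{y,\xi}|\le C$. On $B_{2a}(y)$, the function $F_{y,\xi}$ is the normal coordinate $\langle\exp_y^{-1}(\cdot),\xi\rangle$, and hence is $2$-Lipschitz. By definition,
\begin{equation}\label{Gradient}
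\langle\nabla_yE(x,y),\xi\rangle=-SF_{y,\xi}(x).
\end{equation}

\begin{lemma}\label{Barrier}
For all $y\in N$ and all unit vectors $\xi\in T_yN$, the following hold on $M$.

(\ref{Barrier}.1) $S\psi_y\le\psi_y\circ h+C\delta$.

(\ref{Barrier}.2) $|SF_{y,\xi}-F_{y,\xi}\circ h|\le C(\delta+\psi_y\circ h)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Bundle}, given Lemma \ref{Barrier}]
Fix $x$ and put $o=h(x)$. By \eqref{Gradient} and (\ref{Barrier}.2), $|\nabla_yE(x,o)|\le C\delta$. Let $y\in B_a(o)$ and let $\xi\in T_yN$ be a unit vector. The quantity $\Hess_y\rho(y,z)(\xi,\xi)$ is at least $\frac12$ for $z\in B_a(o)$, and at least $-C$ for all $z$. So it is at least $\frac12-C\psi_o(z)$. Applying $S$ and (\ref{Barrier}.1), we get
\[
\Hess_yE(x,y)(\xi,\xi)\ge\tfrac12-C\delta\ge\tfrac14 .
\]
Hence the radial derivative of $E(x,\cdot)$ at distance $r<a$ from $o$ is at least $r/4-C\delta$. It follows that the minimum over $\bar B_{a/2}(o)$ is interior, and that every critical point in $B_a(o)$ is within $C\delta$ of $o$. A segment joining two such points stays in $B_a(o)$, so the critical point is unique by strict convexity.

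For $x'$ near $x$, the implicit function theorem gives a critical point of $E(x',\cdot)$ near $f(x)$, depending smoothly on $x'$. Since $d(h(x),h(x'))\le2\delta$ for such $x'$, this point lies in $B_a(h(x'))$ and so equals $f(x')$. This proves (\ref{Bundle}.1).

Suppose now that $\dd f_p$ is not surjective. Put $y=f(p)$, and let $H$ be the Hessian of $E(p,\cdot)$ at $y$. Choose a unit vector $\xi\in T_yN$ which is $H$-orthogonal to the image of $\dd f_p$, and put
\[
F=F_{y,\xi},\qquad w=SF .
\]
By \eqref{Gradient}, $w(p)=0$. Differentiating the identity $\nabla_yE(x,f(x))=0$ at $p$ gives
\[
\dd w_p(\eta)=H(\dd f_p(\eta),\xi)=0\qquad\text{for all }\eta\in T_pM .
\]

Let $s=\sqrt\delta$. On $\bar B_s(p)$ we have $d_y\circ h\le s+C\delta\le2s$, and so $\psi_y\circ h\le2\delta$. By (\ref{Barrier}.2) and \eqref{Average},
\begin{equation}\label{Close}
|w-F\circ h|\le C\delta,\qquad|TF-F\circ h|\le6\delta\qquad\text{on }\bar B_s(p).
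\end{equation}
Together with \eqref{Resolvent}, this gives $|\Delta w|\le C$ and $|w|+s^2|\Delta w|\le2s+C\delta\le3s$ on $\bar B_s(p)$. So Lemma \ref{Critical} applies with $L=3s$.

Put $r=\delta^{3/4}$ and choose $x\in M$ with $d(h(x),\exp_y(r\xi))\le\delta$. Then $d(p,x)\le r+C\delta\le2r<s$, and $w(x)\ge r-C\delta\ge r/2$ by \eqref{Close}. Therefore
\[
\tfrac12\delta^{3/4}\le w(x)\le3\Lambda s\,(2r/s)^{3/2}\le9\Lambda\,\delta^{7/8}.
\]
This is false for small $\delta$, which proves (\ref{Bundle}.2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Barrier}]
Choose $\hat y\in M$ with $d(h(\hat y),y)\le\delta$, and let $b=\log\cosh d(\hat y,\cdot)$ on $M$. As $\log\cosh$ is $1$-Lipschitz, $|b-\psi_y\circ h|\le2\delta$. By \eqref{Average}, $T\psi_y\le b+5\delta$. Laplacian comparison gives, with $r=d(\hat y,\cdot)$,
\[
\Delta b\le(\cosh r)^{-2}+(n-1)\tanh r\coth r\le n
\]
on all of $M$, in Calabi's barrier sense (\cite{Ca}). At a maximum point of $S\psi_y-b$ we thus have $\Delta S\psi_y\le n$, and by \eqref{Resolvent},
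\[
S\psi_y-b=T\psi_y-b+\delta\Delta S\psi_y\le(n+5)\delta .
\]
This proves (\ref{Barrier}.1).

Next write $F=F_{y,\xi}$, and put
\[
q=\exp_y(-a\xi),\qquad \ell=\frac{\psi_q-\psi_q(y)}{\tanh a}.
\]
Then $\ell(y)=0$ and $\nabla\ell(y)=\xi$. By Section \ref{Comparison}, $|\Hess\,\ell|\le C$ on $B_a(y)$. Taylor's formula along geodesics from $y$ gives $|\ell-F|\le Cd_y^2$ on $B_a(y)$. Outside this ball $|\ell-F|\le Cd_y$, because $\ell$ is $C$-Lipschitz and $|F|\le C$. Hence $|\ell-F|\le C\psi_y$ on all of $N$. Applying (\ref{Barrier}.1) to $\psi_q$ and $\psi_y$, we obtain
\[
SF\le S\ell+C\,S\psi_y\le\ell\circ h+C(\delta+\psi_y\circ h)\le F\circ h+C(\delta+\psi_y\circ h).
\]
Replacing $\xi$ by $-\xi$ changes $F$ to $-F$, and gives the lower bound in (\ref{Barrier}.2).
\end{proof}

\section{Stability for compact group actions}

\begin{proof}[Proof of Theorem \ref{Equivariant}]
Using the Haar probability measure of $G$, put
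\[
\bar TF(x)=\int_GT(F\circ\gamma^{-1})(\gamma x)\,\dd\gamma,\qquad
\bar SF(x)=\int_GS(F\circ\gamma^{-1})(\gamma x)\,\dd\gamma .
\]
The operator $\bar S$ is linear, preserves inequalities and fixes constants. The pair $\bar S,\bar T$ satisfies \eqref{Resolvent}, because isometries commute with $\Delta$. It also satisfies \eqref{Average}: if $\chi_j(\gamma x)\ne0$, then $d(h(x_j),h(\gamma x))\le2\delta$, and so $d(\gamma^{-1}h(x_j),h(x))\le3\delta$. The corresponding energy
\[
\bar E(x,y)=\bar S(\rho(y,\cdot))(x)=\int_GE(\gamma x,\gamma y)\,\dd\gamma
\]
is smooth, and its $y$-derivatives are obtained by applying $\bar S$ to those of $\rho$. Section 3 used no other properties, so it yields a bundle map $f$ from $\bar E$. Since $\bar E$ is $G$-invariant, $\gamma f(x)$ is a critical point of $\bar E(\gamma x,\cdot)$. It lies within $C\delta$ of $h(\gamma x)$, so it equals $f(\gamma x)$ by (\ref{Bundle}.1).

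Finally let $k=n$. The volume assumption was used only to obtain \eqref{MaxVol}. Now $(s_i^{-1}M_i,p_i)\toGH(\R^n,0)$, so the unit balls of $s_i^{-1}M_i$ at $p_i$ have volume tending to $\omega_n$ by Theorem \ref{Volume}. Passing to a cover does not decrease the volume of a ball, so \eqref{MaxVol} follows from this and Bishop's inequality. Hence $f$ exists without the volume assumption, and it is a covering map.

If $f(x)=f(x')$, then $d(x,x')\le C\delta$. The image of a segment from $x$ to $x'$ is then a loop in the contractible ball $B_a(f(x))$. Its lift is closed, so $x=x'$. Thus $f$ is a diffeomorphism.
\end{proof}

\end{document}
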